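\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Pcl}{\mathcal{P}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\vin}{\mathbf{in}}
\newcommand{\vout}{\mathbf{out}}

\title{SC Derandomization for Regular ROBPs via Newton Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Cheng and Wu (2026) on regular
read-once branching programs (ROBPs): for length $n$ and width $w$, the
transition matrix can be approximated to error $1/\poly(nw)$ in polynomial time
and space $O(\log^2 n+\log w)$. The proof has two steps.
\begin{itemize}
\item For averages of signed partial permutation matrices, a matrix operation
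with $b$ bits of precision costs $O(b)$ bits of additional space.
\item Repeated squaring followed by Newton iteration computes the transition
matrix with $O(\log^2 n+\log w)$ bits of precision in total.
\end{itemize}
The original proof uses singular-value approximation, recursive error reduction
and a weighted pseudorandom generator. None of these is needed here. We use only
constant-degree expanders and pairwise independence.
\end{abstract}

\tableofcontents

\section{Introduction}

A problem is in SC if one deterministic algorithm solves it in both polynomial
time and polylogarithmic space. Nisan \cite{Nis94} proved that SC contains BPL,
the class of languages decided in randomized logspace with bounded error. His
algorithm estimates transition probabilities in the following model.

\begin{definition}[ROBPs and regular ROBPs]
An ROBP of length $n$ and width $w$ over a finite alphabet $\Sigma$ has layers
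$V_0,\ldots,V_n$ of $w$ nodes each. For every $i<n$, $v\in V_i$ and
$\sigma\in\Sigma$, one edge with label $\sigma$ goes from $v$ to $V_{i+1}$.
In the \emph{transition matrix} $W$, the entry $W_{u,v}$ is the probability that
$n$ independent uniform labels lead from $v\in V_0$ to $u\in V_n$. The ROBP is
\emph{regular} if exactly $|\Sigma|$ edges enter each node outside $V_0$.
\end{definition}

For binary programs and inverse-polynomial error, Nisan's algorithm takes space
$O(\log n\log(nw))$. Ahmadinejad, Kelner, Murtagh, Peebles, Sidford and Vadhan
\cite{AKM20} reached nearly logarithmic space for regular programs, without a
polynomial time bound. They view the problem as matrix inversion and refine a
crude inverse by Richardson iteration. Error reduction also underlies the
weighted pseudorandom generators (WPRGs) introduced by Braverman, Cohen and Garg
\cite{BCG20} and developed in \cite{CDR21,PV21,Hoz21,CHL23,CL24,CW26a,CCD26}.
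Building on that line of work, Cheng and Wu \cite{CW26b} derandomized regular
programs in polynomial time and space $O(\log^2 n+\log w)$.

An OpenAI preprint \cite{Ope26} has since announced $\mathrm L=\mathrm{BPL}$,
including logspace approximation to inverse-polynomial error. That statement is
stronger than the one considered here. Its proof is far more involved, combining
a hierarchy of sampled matrix corrections, property~(T), fingerprinting and
catalytic storage. We make no use of it.

\subsection{Our Results}

\paragraph{Short-wide regular ROBPs.}
We give an elementary proof of the following theorem.

\begin{theorem}[Cheng and Wu \cite{CW26b}]
\label{thm:main}
Given a regular ROBP of length $n$ and width $w$ over a finite alphabet
$\Sigma$, and $0<\varepsilon<1/2$, one can deterministically compute
$\widehat W$ with $\|W-\widehat W\|_1\le\varepsilon$ in time
$\poly(n,w,|\Sigma|,1/\varepsilon)$ and space
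\[
   O\bigl(\log|\Sigma|+\log^2 n+\log w+\log(1/\varepsilon)\bigr).
\]
\end{theorem}

Here $\|\cdot\|_1$ is the largest absolute column sum. For
$\varepsilon=1/\poly(nw)$ the time is $\poly(n,w,|\Sigma|)$ and the space is
$O(\log|\Sigma|+\log^2n+\log w)$, which is exactly \cite[Theorem~1]{CW26b}.

The proof in \cite{CW26b} starts from the singular-value analysis of the INW
generator \cite{INW94,HPV21,CHL23}. It develops a two-parameter calculus of
singular-value approximation, extends the recursive error reduction of
Chattopadhyay and Liao \cite{CL24} to that calculus, expands the recursion into
short products, and evaluates those with the WPRG of \cite{CW26a}. Our proof
omits all of these steps. The only result it imports, apart from Toeplitz
hashing, is the existence of explicit expanders.

\paragraph{Single accept nodes.}
Cheng and Wu reach Theorem~\ref{thm:main} through the construction behind their
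second theorem. We do not need that theorem, but it follows from our algorithm
with one more lemma, so we prove it in Appendix~\ref{app:single}.

\begin{theorem}[{\cite[Theorem~2]{CW26b}}]
\label{thm:single}
On the same input, one can deterministically approximate every entry of $W$ to
within $\varepsilon$ in time $\poly(n,w,|\Sigma|,1/\varepsilon)$ and space
$O(\log|\Sigma|+\log n\,(\log\log n+\log(1/\varepsilon))+\log w)$.
\end{theorem}

The separate results of \cite{CW26b} on narrow programs, reachability, powering
and models beyond BPL are not treated here.

\subsection{Technical Overview}

\paragraph{Paying for precision.}
We represent a matrix as the average, over a seed $y$, of signed partial
permutation matrices $F(y)$. Two such averages can be multiplied to error
$2^{-b}$ by taking their seeds from the two ends of an expander edge. This is
the derandomized product of \cite{INW94,RV05}, and it lengthens the seed by
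$O(b)$ bits. Let $h=\Theta(\log(nw|\Sigma|/\varepsilon))$. Each time the seed has
grown by $h$ bits, we shorten it with a pairwise independent hash function, which
we find by exhaustive search and store in $O(h)$ bits, as in \cite{Nis94}. Seeds
can therefore always be enumerated in polynomial time, and the storage is
proportional to the sum of the precisions. The alternation of expander steps
with a searched sampler is taken from \cite{CW26b}.

\paragraph{Error reduction inside the same loop.}
As in \cite{AKM20}, it suffices to invert $I-A$ for a nilpotent walk matrix $A$.
A crude inverse takes $O(\log n)$ operations of precision $O(\log n)$. We refine
it by Newton's iteration $X\mapsto 2X-XKX$ for the inverse of a matrix $K$
\cite{Sch33}, which squares the residual. The iteration corrects its own rounding
errors, so each step needs only about half the precision of the next. This is a
classical device in multiple-precision arithmetic \cite{Bre76}. The precisions
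form a geometric series with sum $O(h)$.

The simplification comes from running Newton's iteration in the same loop that
produces the crude inverse. The error reduction then needs no generator and no
error measure of its own. We have not seen this combination before, although
Cheng, Huang and Wu \cite{CHW26} recently used the same residual-squaring update,
with exact matrix operations, to save circuit depth.

\section{Preliminaries}

Logarithms are binary. We write $\|\cdot\|$ for the Euclidean and spectral norms,
$\|\cdot\|_{\mathrm F}$ for the Frobenius norm, and $\overline F$ for the average
of a function $F$ over its finite domain. A \emph{contraction} is a matrix of
spectral norm at most $1$. Contractions satisfy
\begin{equation}
\label{eq:lip}
   \|XY-X'Y'\|\le\|X-X'\|+\|Y-Y'\|.
\end{equation}

\begin{definition}[Signed partial permutation matrices]
$\Pcl_N$ is the set of $N\times N$ matrices with entries in $\{0,\pm1\}$ that
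have at most one nonzero entry in each row and in each column.
\end{definition}

The set $\Pcl_N$ is closed under products. Each $P\in\Pcl_N$ is a contraction,
has $\|P\|_{\mathrm F}^2\le N$, and maps $\{0,\pm e_1,\ldots,\pm e_N\}$ into
itself. To \emph{apply} $P$ means to evaluate this map, whose argument and value
take $O(\log N)$ bits.

\paragraph{From regular ROBPs to matrix inversion.}
Regularity is used only in the next lemma. It is a form of the rotation map of
\cite{RVW02}; compare \cite[Appendix~A]{CW26b}.

\begin{lemma}[The walk on edges]
\label{lem:edges}
For a regular ROBP, put $m=|\Sigma|$ and index coordinates by its $N=nwm$ edges.
For $u\in V_n$ and $v\in V_0$, let $\vin_u$ and $\vout_v$ be the unit vectors
equal to $m^{-1/2}$ on the edges entering $u$ and leaving $v$, respectively.
There are $P_0,\ldots,P_{m-1}\in\Pcl_N$, applicable in space $O(\log N)$, whose
average $A$ satisfies $A^n=0$ and
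\[
   W_{u,v}=\vin_u^\top A^{n-1}\vout_v=\vin_u^\top(I-A)^{-1}\vout_v .
\]
\end{lemma}

\begin{proof}
At each node, number the incoming edges and the outgoing edges by
$\mathbb Z_m$ in lexicographic order. These numbers are found by scanning the
input. Let $P_a$ send the $r$-th edge entering a node to the $(r+a)$-th edge
leaving it, and send the edges entering $V_n$ to $0$. Then $P_a\in\Pcl_N$, and
$A_{f,e}$ is $1/m$ if $f$ starts where $e$ ends and is $0$ otherwise. No path
has $n+1$ edges, so $A^n=0$ and $(I-A)^{-1}=\sum_{i<n}A^i$. Finally,
$\vin_u^\top A^i\vout_v$ is $m^{-i-1}$ times the number of paths with $i+1$
edges from $v$ to $u$. This equals $W_{u,v}$ for $i=n-1$ and vanishes otherwise.
\end{proof}

\paragraph{Multiplying with an expander.}
We use explicit expanders in the following standard form. There is an integer
constant $c$ such that for all integers $d,b\ge1$ there is a map
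$\Gamma:\bits^d\times\bits^{cb}\to\bits^d$, computable in space $O(d+b)$, for
which the matrix $H_{y',y}=\Pr_a[\Gamma(y,a)=y']$ is doubly stochastic and
\[
   \|H-J\|\le2^{-b-1},
\]
where all entries of $J$ equal $2^{-d}$. For example, take $O(b)$ steps on the
$8$-regular Margulis--Gabber--Galil graph \cite[Section~8]{HLW06} on the first
$2\lfloor d/2\rfloor$ bits, and resample the last bit if $d$ is odd.

\begin{lemma}[Derandomized product \cite{INW94,RV05}]
\label{lem:product}
For all $F,G:\bits^d\to\Pcl_N$,
\[
   \bigl\|\E_{y,a}[F(\Gamma(y,a))\,G(y)]-\overline F\;\overline G\bigr\|
   \le2^{-b-1}.
\]
\end{lemma}

\begin{proof}
Let $U$ be the block row $2^{-d/2}(F(y))_y$ and $V$ the block column
$2^{-d/2}(G(y))_y$. Both are contractions, because $UU^\top$ and $V^\top V$ are
averages of contractions. The difference in the statement equals
$U((H-J)\otimes I)V$.
\end{proof}

\paragraph{Shortening a seed.}
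A \emph{Toeplitz hash} $\phi:\bits^r\to\bits^d$ is an affine map over
$\mathbb F_2$ whose matrix is constant along diagonals. It is described by
$2d+r-1$ bits. The values of a uniformly random Toeplitz hash are uniform and
pairwise independent.

\begin{lemma}[Pairwise independent sampling]
\label{lem:hash}
For all $G_1,\ldots,G_t:\bits^d\to\Pcl_N$ and $r\ge1$, some Toeplitz hash
$\phi:\bits^r\to\bits^d$ satisfies
\begin{equation}
\label{eq:hash}
   \sum_{i=1}^t\bigl\|\overline{G_i\circ\phi}-\overline{G_i}\bigr\|_{\mathrm F}^2
   \le tN2^{-r}.
\end{equation}
\end{lemma}

\begin{proof}
Variances of pairwise independent variables add. So for random $\phi$ the $i$-th
term has expectation
$2^{-r}\,\E_z\|G_i(z)-\overline{G_i}\|_{\mathrm F}^2\le2^{-r}N$.
\end{proof}

\section{Derandomizing short-wide regular ROBPs by Newton iteration}
\label{sec:main}

This section proves Theorem~\ref{thm:main}. We first state a lemma on approximate
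matrix arithmetic and deduce the theorem from it. The lemma is proved in
Section~\ref{sec:arith}.

\begin{definition}[Matrix program]
A \emph{matrix program with parameter $h$} has $T\le h$ lines, which describe
$N\times N$ matrices $Z_1,\ldots,Z_T$ with $N\le2^h$. The first $s$ lines, where
$1\le s<T$, are \emph{inputs}. Each of them sets $Z_t$ equal to the average of a
list of at most $2^h$ members of $\Pcl_N$. Each later line $t$ names indices
$i_0,j_0,i_1,j_1<t$ and an integer \emph{precision} $1\le b_t\le h$, and requires
\begin{equation}
\label{eq:line}
   \bigl\|Z_t-\tfrac12(Z_{i_0}Z_{j_0}+Z_{i_1}Z_{j_1})\bigr\|\le2^{-b_t}.
\end{equation}
A \emph{run} is a sequence of contractions satisfying all the lines. The program
is \emph{explicit} if space $O(h)$ and time $2^{O(h)}$ suffice to compute its
indices, precisions and list lengths, and to apply any member of any list.
\end{definition}

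\begin{lemma}[Space is total precision]
\label{lem:arith}
A deterministic algorithm, given an explicit matrix program with parameter $h$,
fixes a run and computes any requested entry of $Z_T$, as a dyadic rational of
$O(h)$ bits, in time $2^{O(h)}$ and space $O(h+\sum_{t>s}b_t)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Append identity layers so that $n=2^\ell\ge2$; this at most doubles $n$. Take
$A$ from Lemma~\ref{lem:edges}, and let $K=(I-A)/2$, which is a contraction.
Since a run consists of contractions, we will approximate $K^{-1}$ by $M_jX_j$,
with a contraction $X_j$ and a scale factor $M_j$. Put
\[
   M_0=2n,\qquad M_{j+1}=2M_j^2,
\]
and let $k$ be least with $M_k\ge nw/\varepsilon$. Then $k\ge1$ and
$M_k\le2(nw/\varepsilon)^2$.

\paragraph{The program.}
The inputs are $I$, $A$, $-K$, and $\frac2{M_j}I$ for $j<k$. The list for $-K$
consists of $P_0,\ldots,P_{m-1}$ and $m$ copies of $-I$. The list for
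$\frac2{M_j}I$ consists of $I$ and $M_j/2-1$ zero matrices. Write
$\approx_\lambda$ for a line of the form \eqref{eq:line} with
$2^{-b_t}=\lambda$; a single product is the case of two equal terms.

Starting from $Q_0=A$ and $S_0=I$, the \emph{squaring lines} are, for
$0\le j<\ell$,
\[
   Q_{j+1}\approx_\lambda Q_jQ_j,\qquad
   S_{j+1}\approx_\lambda\tfrac12(S_jI+S_jQ_j),\qquad
   \lambda=\frac1{16n^3}.
\]
Starting from $X_0=S_\ell$, the \emph{Newton lines} are, for $0\le j<k$,
\[
   Y_j\approx_{\lambda_j}\tfrac12\Bigl(\tfrac2{M_j}I\cdot I+(-K)X_j\Bigr),\qquad
   X_{j+1}\approx_{\lambda_j}X_jY_j,\qquad
   \lambda_j=\frac1{16M_{j+1}^2}.
\]
We apply Lemma~\ref{lem:arith} and output
$\widehat W_{u,v}=\frac{M_k}2\,\vin_u^\top X_k\vout_v$.

\paragraph{Error analysis.}
Consider any run. Without errors, $Q_j$ and $S_j$ would be the contractions
$A^{2^j}$ and $2^{-j}\sum_{i<2^j}A^i$. If both have error at most $\delta$, then
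by \eqref{eq:lip} the next pair has error at most $2\delta+\lambda$. Hence
$X_0=S_\ell$ is within $n\lambda$ of $\frac1n(I-A)^{-1}=(M_0K)^{-1}$.

We claim that the residual $R_j=I-M_jKX_j$ satisfies $\|R_j\|\le1/(4M_j)$. For
$j=0$ we have just shown that $\|R_0\|\le M_0n\lambda=1/(4M_0)$. Since $X_j$ is a
contraction, the two Newton lines give
\[
   X_{j+1}=\tfrac1{M_j}X_j-\tfrac12X_jKX_j+\Delta_j,
   \qquad\|\Delta_j\|\le2\lambda_j .
\]
Multiplying on the left by $M_{j+1}K=2M_j^2K$ yields
$R_{j+1}=R_j^2-M_{j+1}K\Delta_j$. By induction,
\[
   \|R_{j+1}\|\le\frac1{16M_j^2}+2M_{j+1}\lambda_j
   =\frac1{8M_{j+1}}+\frac1{8M_{j+1}},
\]
which proves the claim. As $\|(I-A)^{-1}\|\le n$, we conclude that
\[
   \bigl\|(I-A)^{-1}-\tfrac{M_k}2X_k\bigr\|
   =\|(I-A)^{-1}R_k\|\le\frac n{4M_k}\le\frac\varepsilon w .
\]
By Lemma~\ref{lem:edges}, each entry of $W-\widehat W$ has absolute value at most
$\varepsilon/w$. Thus $\|W-\widehat W\|_1\le\varepsilon$.

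\paragraph{Space and time analysis.}
The program is explicit, with a parameter $h=O(\log(nw|\Sigma|/\varepsilon))$.
Its $2\ell$ squaring lines have precision $O(\log n)$ each. Since
$\log M_{j+1}\ge2\log M_j$, the precisions of the Newton lines sum to
$O(\log M_k)=O(h)$. Each $\widehat W_{u,v}$ is $M_k/(2m)$ times a sum of $m^2$
entries of $X_k$. Lemma~\ref{lem:arith} therefore gives time $2^{O(h)}$ and space
$O(h+\log^2n)$, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:arith}}
\label{sec:arith}

\begin{proof}
For $t=s,\ldots,T$ we construct functions
$F^t_1,\ldots,F^t_t:\bits^{d_t}\to\Pcl_N$, with $8h\le d_t<9h$, whose averages
are close to $Z_1,\ldots,Z_t$.

\paragraph{The construction.}
Let $d_s=8h$, and let $F^s_i(y)$ be the member of the $i$-th input list whose
index is $y$ modulo the length of that list. Process each line $t>s$ in two
steps.
\begin{enumerate}
\item \emph{Multiply.} Extend the seed $y\in\bits^{d_{t-1}}$ to $z=(y,a,\sigma)$,
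where $a\in\bits^{cb_t}$ and $\sigma\in\bits$. Let $\Gamma$ be the expander for
$d_{t-1}$ and $b_t$, and put
\[
   G_i(z)=F^{t-1}_i(y)\quad(i<t),\qquad
   G_t(z)=F^{t-1}_{i_\sigma}(\Gamma(y,a))\,F^{t-1}_{j_\sigma}(y),\qquad
   Z_t=\overline{G_t}.
\]
\item \emph{Shorten.} If $z$ has fewer than $9h$ bits, put $F^t_i=G_i$ for all
$i\le t$. Otherwise find the first Toeplitz hash $\phi_t$ that satisfies
\eqref{eq:hash} with $r=8h$, store it, and put $F^t_i=G_i\circ\phi_t$ for all
$i\le t$.
\end{enumerate}

\paragraph{Error analysis.}
Every $Z_t$ is an average of members of $\Pcl_N$, hence a contraction. For an
input, each of the at most $2^h$ list positions is chosen with probability within
$2^{-8h}$ of uniform, so $\|\overline{F^s_i}-Z_i\|\le2^{-7h}$. The average of an
existing function changes only in Step~2. This happens fewer than $h$ times, each
time by at most $(TN2^{-8h})^{1/2}\le2^{-3h}$ in norm. Therefore
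\begin{equation}
\label{eq:drift}
   \bigl\|\overline{F^t_i}-Z_i\bigr\|\le h2^{-3h}\le2^{-h-2}
   \qquad(s\le t\le T,\ i\le t).
\end{equation}
Now fix $\sigma$ in Step~1. By Lemma~\ref{lem:product}, \eqref{eq:lip} and
\eqref{eq:drift}, the average of $G_t(y,a,\sigma)$ over $y$ and $a$ is within
$2^{-b_t-1}+2\cdot2^{-h-2}\le2^{-b_t}$ of $Z_{i_\sigma}Z_{j_\sigma}$. Averaging
over $\sigma$ gives \eqref{eq:line}, so $Z_1,\ldots,Z_T$ is a run.

\paragraph{Space and time analysis.}
Between lines we keep only the hashes. The lengths $d_t$ depend only on $h$ and
the precisions, and are recomputed when needed. Every seed has $O(h)$ bits, and
so does every hash. A hash is stored only after the seed has grown by at least
$h$ bits from length $8h$, and line $t$ adds $cb_t+1$ bits. Thus there are
$O(\sum_tb_t/h)$ hashes, which occupy $O(\sum_tb_t)$ bits in total.

We next show how to apply $F^t_i(x)$, given the stored hashes. For $t>s$ this
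matrix is one value, or a product of two values, of functions from stage $t-1$.
Their indices and seeds are computable from $t$, $i$ and $x$ in space $O(h)$.
Unfolding down to stage $s$ gives a tree of depth less than $h$, with at most two
children per node. Its leaves are members of input lists, and their ordered
product is $F^t_i(x)$. Apply the leaves from right to left, keeping only
$(t,i,x)$, the path to the current leaf, and the current vector in
$\{0,\pm e_1,\ldots,\pm e_N\}$. To identify a leaf, descend again from the root,
letting each seed overwrite the previous one. This takes space $O(h)$ and time
$2^{O(h)}$. The same procedure applies $G_i(z)$, using only the hashes stored
before line $t$.

By enumerating seeds, we can now compute exactly any entry of $\overline{G_i}$,
or of $\overline{G_i\circ\phi}$ for a candidate $\phi$, within the same bounds.
These entries are dyadic rationals of $O(h)$ bits. So we can test
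\eqref{eq:hash} exactly, and find $\phi_t$ by trying all $2^{O(h)}$ candidates.
At the last line, the same enumeration gives any entry of
$Z_T=\overline{G_T}$. All these computations reuse one workspace of $O(h)$ bits,
and their total time is $2^{O(h)}$.
\end{proof}

\appendix
\section{Regular ROBPs with a single accept node}
\label{app:single}

This appendix proves Theorem~\ref{thm:single} and is not used for
Theorem~\ref{thm:main}. The extra fact we need is that the error of a
derandomized square does not grow under powering. This is known from
\cite{AKM20,HPV21}. We include a direct proof, based on the telescoping of lost
squared norm that appears in \cite{CHL23}.

\begin{lemma}[Powers of a derandomized square]
\label{lem:powers}
In Lemma~\ref{lem:product} take $G=F$, and put
$C=\E_{y,a}[F(\Gamma(y,a))F(y)]$ and $D=(\overline F)^2$. Then
$\|C^k-D^k\|\le2^{-b}$ for every $k\ge1$.
\end{lemma}

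\begin{proof}
Keep $U$ and $V$ from the proof of Lemma~\ref{lem:product}, write $H,J$ for
$H\otimes I,J\otimes I$, and put $\mu=2^{-b-1}$. Then $C=UHV$ and $D=UJV$, and $J$
is an orthogonal projection with $HJ=JH=J$. In particular
$H-J=(I-J)(H-J)(I-J)$. Setting $\alpha(p)=\|(I-J)U^\top p\|$ and
$\beta(q)=\|(I-J)Vq\|$, we get $|p^\top(C-D)q|\le\mu\,\alpha(p)\beta(q)$. By
Pythagoras,
\begin{align*}
   \|D^\top p\|^2&\le\|JU^\top p\|^2\le\|p\|^2-\alpha(p)^2,\\
   \|Cq\|^2&\le\|JVq\|^2+\mu^2\beta(q)^2\le\|q\|^2-(1-\mu^2)\beta(q)^2 .
\end{align*}
For unit vectors $p,q$, let $p_i=(D^\top)^ip$ and $q_j=C^jq$. These inequalities
telescope to $\sum_i\alpha(p_i)^2\le1$ and $\sum_j\beta(q_j)^2\le1/(1-\mu^2)$.
Since $C^k-D^k=\sum_{i+j=k-1}D^i(C-D)C^j$, the Cauchy--Schwarz inequality gives
\[
   |p^\top(C^k-D^k)q|\le\mu\sum_{i+j=k-1}\alpha(p_i)\beta(q_j)
   \le\frac{\mu}{\sqrt{1-\mu^2}}\le2^{-b}.\qedhere
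\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Append identity layers so that $n=2^\ell+1$ with $\ell\ge2$, and take $A$ from
Lemma~\ref{lem:edges}. Use the program with input $Q_0=A$ and lines
$Q_{j+1}\approx_{2^{-b}}Q_jQ_j$ for $0\le j<\ell$, where
$b=\lceil\log(2\ell/\varepsilon)\rceil$. Choose its parameter
$h=O(\log(nw|\Sigma|/\varepsilon))$ so that $2^h\ge n/\varepsilon$.

In the run built in Section~\ref{sec:arith}, $Q_{j+1}$ is the matrix $C$ of
Lemma~\ref{lem:powers} for some $F$, and $\|\overline F-Q_j\|\le2^{-h-2}$ by
\eqref{eq:drift}. With \eqref{eq:lip} this gives
$\|Q_{j+1}^k-Q_j^{2k}\|\le2^{-b}+k2^{-h-1}$. Taking $k=2^{\ell-j-1}$ and summing
over $j$, we obtain
\[
   \|Q_\ell-A^{n-1}\|\le\ell2^{-b}+n2^{-h-1}\le\varepsilon .
\]
So $\vin_u^\top Q_\ell\vout_v$ is within $\varepsilon$ of $W_{u,v}$. By
Lemma~\ref{lem:arith}, it is computable in time $2^{O(h)}$ and space
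$O(h+\ell b)$, which are the stated bounds.
\end{proof}

\end{document}
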